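\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

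\title[Optimal sets for general integral functionals]{Regularity of the optimal sets for general integral shape functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sets that minimize $\int_\Omega j(u_\Omega,x)\,dx$, where $-\Delta u_\Omega=f$ in $\Omega$ with Dirichlet boundary conditions. Their regularity was known for affine costs $j=-g(x)u+Q(x)$ with $f$ and $g$ non-negative and pointwise comparable. We remove these structural assumptions. For every bounded $f\ge0$ and every cost that is $C^1$ and non-increasing in $u$, with a volume term or a volume constraint, the free boundary is $C^{1,\alpha}$ outside a set of dimension at most $d-d^*$, as in the Alt--Caffarelli problem. If $f$ and $\partial_uj$ have arbitrary signs and $j$ is affine or concave in $u$, both phases of an optimal set are $C^{1,\alpha}$ in dimensions two and three, and outside a set of codimension three in general. We also obtain partial regularity for costs that are neither monotone nor concave. The main tool is a comparison principle between the state and the adjoint state, which uses only inward perturbations and needs no information on the geometry of the set.
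\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded open set and let $f\in L^\infty(D)$. To each quasi-open set $A\subset D$ we associate the state function $u_A$ and the cost $J(A)$, given by
$$-\Delta u_A=f\quad\text{in }A,\qquad u_A\in H^1_0(A),\qquad\qquad J(A):=\int_Aj(u_A,x)\,dx.$$
We consider the two shape optimization problems
\begin{align}
&\min\big\{J(A)\ :\ A\subset D\text{ quasi-open}\big\},\label{e:P}\\
&\min\big\{J(A)\ :\ A\subset D\text{ quasi-open},\ |A|=m\big\}.\label{e:Pm}
\end{align}
The function $j(s,x)$ is measurable in $x$ and $C^1$ in $s$. We assume that, on bounded subsets of $\R\times D$, $\partial_sj$ is bounded and has a modulus of continuity in $s$ independent of $x$. We set $Q:=j(0,\cdot)$. In \eqref{e:P}, we always assume that $Q$ is H\"older continuous and $\inf_DQ>0$. In \eqref{e:Pm}, we always assume that $Q\equiv0$, that $D$ is connected and that $0<m<|D|$.

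Let $\Om$ be an optimal set and $u:=u_\Om$. The set $\{u\neq0\}$ has the same state function as $\Om$ and, in the theorems below, differs from $\Om$ by a set of measure zero. Our statements refer to this representative, which we make precise as follows.

\begin{definition}[Phases and adjoint state]\label{d:phases}
Let $\tau_\pm$ solve $-\Delta\tau_\pm=1$ in $H^1_0(\{\pm u>0\})$, with values defined at every point as limits of means over balls. The \emph{phases} of $\Om$ are the sets
$$\Om_\pm:=\{x\in D:\tau_\pm(x)>0\},$$
which agree with $\{\pm u>0\}$ up to sets of zero capacity. The \emph{adjoint state} is the solution $v\in H^1_0(\Om_+\cup\Om_-)$ of $-\Delta v=g$, where $g(x):=-\partial_sj(u(x),x)$.
\end{definition}

\begin{definition}[Regular and singular points]
Let $U$ be one of the phases. A point of $\partial U\cap D$ is \emph{regular} if, near that point and in suitable coordinates, $U$ is the epigraph of a $C^{1,\alpha}$ function for some $\alpha>0$. The other points of $\partial U\cap D$ form the \emph{singular set} of $U$, which is closed in $D$.
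\end{definition}

Let $d^*$ be the lowest dimension in which a minimizer of the one-phase Alt--Caffarelli functional can be singular. One has $5\le d^*\le7$ by \cite{js,dj}, and $d^*=7$ by the recent preprint \cite{openai}. Our first theorem concerns monotone functionals, for which optimal sets exist by the theorem of Buttazzo and Dal Maso \cite{bdm}.

\begin{theorem}[Monotone costs]\label{t:monotone}
Suppose that $f\ge0$ and $\partial_sj\le0$. Let $\Om$ be a solution of \eqref{e:P}, or a solution of \eqref{e:Pm} for which $gu\not\equiv0$. Then:
\begin{enumerate}[\rm(i)]
\item $u$ and $v$ are locally Lipschitz in $D$, and $C^{-1}u\le v\le Cu$ in $D$ for some $C>0$;
\item $\Om$ coincides almost everywhere with the open set $\Om_+=D\cap\{u>0\}$;
\item the singular set of $\Om_+$ is empty if $d<d^*$, and has Hausdorff dimension at most $d-d^*$ otherwise;
\item at the regular points, $|\nabla u||\nabla v|$ equals $Q$ in the case \eqref{e:P}, and a constant $\Lambda>0$ in the case \eqref{e:Pm}.
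\end{enumerate}
\end{theorem}

The condition $gu\not\equiv0$ excludes cases like $j\equiv0$, in which every set solves \eqref{e:Pm}. In our second theorem there are no sign conditions.

\begin{theorem}[Data of arbitrary sign]\label{t:signs}
Suppose that $f$ and $\partial_sj$ are continuous and that $Q\in C^2(D)$.
\begin{enumerate}[\rm(i)]
\item If $\Om$ solves \eqref{e:P}, then every point of $\partial\Om_+\cap\partial\Om_-\cap D$ is regular for both phases. For each phase $U$, $\HH^{d-1}$-almost every point of $(\partial U\cap D)\setminus U$ is regular.
\item If $j$ is concave in $s$ (for instance, affine), then \eqref{e:P} has a solution. For each phase $U$ of any solution, the singular set is empty if $d\le3$ and has Hausdorff dimension at most $d-3$ if $d\ge4$. The part of the singular set lying outside $U$ is empty if $d<d^*$, and has dimension at most $d-d^*$ otherwise.
\end{enumerate}
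\end{theorem}

Both theorems are deduced from Theorem \ref{t:main}, which applies to all sets satisfying a linearized optimality condition. We compare them with earlier work in Section \ref{sub:history}, describe the proof in Section \ref{sub:sketch}, and explain the origin of the bound $d-3$ in Section \ref{sub:obstacle}.

\subsection{The Bernoulli problem and the case of comparable data}\label{sub:history}
If $j=-fs+Q$, then $u$ minimizes $\int|\nabla u|^2-2fu+Q\ind_{\{u\ne0\}}$. The regularity of $\Om$ then belongs to the theory of the one-phase \cite{ac,weiss,desilva,book} and two-phase \cite{acf,dsv} Bernoulli problems. For general costs there is no such formulation, and the first variation leads to the system
\begin{equation}\label{e:system}
-\Delta u=f,\quad-\Delta v=g\quad\text{in }\Om,\qquad u=v=0,\quad|\nabla u||\nabla v|=Q\quad\text{on }\partial\Om\cap D.
\end{equation}
A boundary condition of this type appears in the work of Aguilera, Caffarelli and Spruck \cite{acs} on heat conduction. Maiale, Tortone and Velichkov \cite{mtv} proved that flat viscosity solutions of \eqref{e:system} are regular, as a step towards the regularity of the minimizers of $J$.

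The closest result to ours is due to Buttazzo, Maiale, Mazzoleni, Tortone and Velichkov \cite{bmmtv}. They proved regularity, with a bound on the singular set in terms of stable cones, when
\begin{equation}\label{e:old}
j(s,x)=-g(x)s+Q(x),\qquad f,g,Q\in C^2(D),\qquad 0\le C_1g\le f\le C_2g.
\end{equation}
The measure constraint was treated for this class in \cite{maztv}, and the openness of optimal sets was obtained under a comparability condition in \cite{bmv}. The last condition in \eqref{e:old} gives $u\asymp v$ by the maximum principle, and this is what makes $u$ Lipschitz and non-degenerate. The survey \cite{survey} identifies it as the main obstacle to a theory for general costs. It fails in the simplest examples: for $f=1$ and $j=Q-s^2$, since $g=2u$ vanishes on the free boundary, and whenever the source $f$ and the observation $g$ have different supports.

For affine costs with sign-changing data, existence and necessary conditions were studied by Buttazzo and Velichkov \cite{buve}. To our knowledge, no regularity theorem was available in that case unless $f$ and $g$ are proportional.

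\subsection{Plan of the paper and ideas of the proof}\label{sub:sketch}
In Sections \ref{s:notion} and \ref{s:main} we define almost-optimal sets and state the main theorem. The key estimate is in Section \ref{s:comparison}. Suppose that $u\ge0$ and let $\tau$ be the torsion function of $\Om$. The cost of removing a subset of $\Om$ is bilinear in $(u,v)$, and thus invariant under $(u,v)\mapsto(su,v/s)$. From this we obtain
$$\big|\Om\cap\{\varphi\ge s\tau+v/s\}\big|\le C\int|\nabla\varphi|^2\,dx+\text{lower order terms},$$
with $C$ \emph{independent of $s$}. This is a Hardy inequality in the weak, capacitary form of Maz'ya \cite{mazya}. A De Giorgi iteration turns it into the statement that every small subsolution lies below $s\tau+v/s$. Applied to the subsolution $3s\tau-v/s$, it gives the Hopf-type bound $v\ge s^2\tau$, on a set that is only known to be quasi-open. The systematic use of inward perturbations goes back to Bucur \cite{bucur}; see also \cite{multiphase}.

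In Section \ref{s:harnack} we combine the same estimate with the Friedland--Hayman inequality and obtain the H\"older continuity of $u/\tau$ and $v/\tau$, without Harnack chains. A different boundary Harnack principle for optimal domains is in \cite{mtvbh}, and a De Giorgi iteration for quotients on uniform domains is in \cite{hara}. In Section \ref{s:regularity} we deduce that the blow-ups of $\tau$ are multiples of \emph{minimizers} of the Bernoulli functional, and we conclude by the theorems of De Silva \cite{desilva} and of De Philippis, Spolaor and Velichkov \cite{dsv}. The idea of reducing a system to a scalar problem by a boundary Harnack principle comes from \cite{acs}, and the use of $\sqrt{uv}$ from \cite{mtv}. Our way of passing from two-phase points to nearby one-phase points is close to that of \cite{sv}. Section \ref{s:degenerate} treats the points at which the Hopf-type bound fails, and Section \ref{s:end} contains the proofs of Theorems \ref{t:monotone} and \ref{t:signs}.

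\subsection{On sign-changing data and their relation to the obstacle problem}\label{sub:obstacle}
For every $\rho>0$, the functions
$$u(x)=1-\rho/|x|,\qquad v(x)=|x|^2-\rho^2\qquad\text{in }\{|x|>\rho\}\subset\R^3$$
solve \eqref{e:system} with the same data $f=0$, $g=-6$, $Q=2$. As $\rho\to0$ the hole disappears, $u\to1$, and $v$ tends to a singular solution of the obstacle problem. After adding $d-3$ variables, the holes collapse onto a subspace of codimension three. We will show that, for concave costs, a positive constant paired with a quadratic form is the only possible behavior of the two states at a point where the Hopf-type bound fails. Such a point belongs to $\partial U\cap U$.

We do not know whether the bound $d-3$ is attained by an optimal set. For costs that are neither monotone nor concave, optimal sets need not exist (see \cite{bubu}), and we make no claim on the size of $\partial U\cap U$. We do not study the contact with $\partial D$.

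\section{On the notion of almost-optimal set}\label{s:notion}

\subsection{Notation and standard facts}
We refer to \cite{bubu,hepi,multiphase} for quasi-open sets. Inclusions between them are understood up to sets of zero capacity, and functions in $H^1_0(A)$ are extended by zero. We write
$$\ip\varphi\psi:=\int\nabla\varphi\cdot\nabla\psi\,dx,\qquad\|\varphi\|:=\ip\varphi\varphi^{1/2},\qquad p_*:=\frac{2d}{d-1},$$
and we use the Sobolev and Saint-Venant inequalities for functions supported in a fixed ball,
\begin{equation}\label{e:sobolev}
\|\varphi\|_{L^{p_*}}\le C\|\varphi\|,\qquad\int|\varphi|\le C|\{\varphi\ne0\}|^{\frac12+\frac1d}\|\varphi\|.
\end{equation}
For $h\in L^\infty(D)$, let $R_Ah\in H^1_0(A)$ be the solution of $-\Delta w=h$ in $A$, and let $\tau_A:=R_A1$. Then $A=\{\tau_A>0\}$ and $|R_Ah|\le\|h\|_\infty\tau_A\le C\|h\|_\infty$. We recall four more facts.

\begin{enumerate}[(F1)]
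\item If $A\subset A'$, then $R_Ah$ is the orthogonal projection of $w:=R_{A'}h$ on $H^1_0(A)$. The operator $R_{A'}-R_A$ preserves positivity and
$$\int k\,(R_{A'}-R_A)h=\ip{(R_{A'}-R_A)h}{(R_{A'}-R_A)k}.$$
For every Lipschitz function $\eta$,
\begin{equation}\label{e:cacc}
\|\eta w\|^2=\int\big(\eta^2wh+w^2|\nabla\eta|^2\big).
\end{equation}
If $\eta=1$ on $A'\setminus A$, then $\|w-R_Ah\|\le\|\eta w\|$.
\item If $A_1,A_2$ are disjoint and quasi-open, then $R_{A_1\cup A_2}=R_{A_1}+R_{A_2}$.
\item If $w\in H^1_0(A)$ and $-\Delta w\le h$ in $A\cap B$, with $B$ open, then $-\Delta w^+\le h\ind_{\{w>0\}}$ in $B$. (Test with $\zeta\min\{w^+/t,1\}$ and let $t\to0$.)
\item If $w\ge0$ and $-\Delta w\le F$ in $B_{2r}(x)$, with $F\ge0$ constant, then $w$ has an upper semicontinuous representative for which every point is a Lebesgue point, and
$$w(x)\le\fint_{B_r(x)}w+Fr^2,\qquad\sup_{B_r(x)}w\le2^d\fint_{B_{2r}(x)}w+Fr^2.$$
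A sequence of such functions, with the same $F$, that tends to zero in $L^1$ tends to zero locally uniformly.
\end{enumerate}
By (F3) and (F4), every point is a Lebesgue point of $R_Ah$. We always use this representative.

\subsection{A linearized optimality condition}
Given $f,g,Q\in L^\infty(D)$ and a quasi-open set $\Om\subset D$, we define
$$\FF(A):=\int_A\big(Q-g\,R_Af\big),\qquad\delta(A):=\int\big(\tau_A+\tau_\Om-2\tau_{A\cap\Om}\big)+|A\triangle\Om|.$$
If $A\subset\Om$ or $A\supset\Om$, then $\delta(A)=\|\tau_A-\tau_\Om\|^2+|A\triangle\Om|$.

\begin{definition}[Almost-optimal sets]\label{d:almost}
We say that $\Om$ is \emph{almost-optimal} for $(f,g,Q)$ if $\Om=\{R_\Om f\ne0\}$ and, for every $\eps>0$, there is $r>0$ such that
\begin{equation}\label{e:AO}
\FF(\Om)\le\FF(A)+\eps\,\delta(A)
\end{equation}
whenever $A\subset D$ is quasi-open and $A\triangle\Om$ lies in a ball of radius $r$. The ball need not be contained in $D$.
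\end{definition}

\begin{lemma}\label{l:linearization}
Let $\Om\subset D$ be quasi-open, $u=u_\Om$, $g=-\partial_sj(u,\cdot)$ and $Q=j(0,\cdot)$. As $r\to0$, uniformly among the quasi-open sets $A\subset D$ such that $A\triangle\Om$ lies in a ball of radius $r$,
$$\delta(A)\to0\qquad\text{and}\qquad J(A)-J(\Om)=\FF(A)-\FF(\Om)+o(\delta(A)).$$
\end{lemma}
\begin{proof}
Let $y:=(\tau_A-\tau_{A\cap\Om})+(\tau_\Om-\tau_{A\cap\Om})$. By (F1), $\int y\le C\int(\eta^2+|\nabla\eta|^2)$ for every $\eta$ equal to $1$ on the ball. Since points have zero capacity, $\delta(A)\to0$. Again by (F1), $|u_A-u|\le\|f\|_\infty y$ and $\|y\|^2\le2\int y$. Hence there is a bounded modulus of continuity $\omega$ such that, for every $t>0$, the error term is at most
$$\int\omega(y)y\le\omega(t)\int y+C_t\int y^{p_*}\le\omega(t)\,\delta(A)+C_t\,\delta(A)^{p_*/2}.$$
Since $p_*>2$ and $t$ is arbitrary, this is $o(\delta(A))$.
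\end{proof}

\section{Statement of the main theorem}\label{s:main}
From here to the end of Section \ref{s:degenerate}, $\Om$ is almost-optimal for $(f,g,Q)$, the function $Q$ is H\"older continuous, and $L\ge1$ is such that
$$|f|\le L,\qquad|g|\le L,\qquad2/L\le Q\le L.$$
We set $u:=R_\Om f$ and $v:=R_\Om g$, we define $\tau_\pm$ and $\Om_\pm$ as in Definition \ref{d:phases}, and we write
$$u_\pm:=\pm R_{\Om_\pm}f,\qquad v_\pm:=\pm R_{\Om_\pm}g,\qquad T_\pm(x,r):=\sup_{B_r(x)}\tau_\pm,\qquad\Gamma:=\overline{\Om}_+\cap\overline{\Om}_-\cap D.$$
By (F2), $u=u_+-u_-$ and $v=v_+-v_-$. By (F4), each phase has density one at each of its points, and $\overline{\Om}_\pm=\supp\tau_\pm$. Replacing $(f,g)$ by $(-f,-g)$ preserves $\FF$ and exchanges the phases, so we state the results for $\Om_+$.

\begin{definition}[Non-degenerate points]
A point $x_0\in\partial\Om_+\cap D$ is \emph{non-degenerate} if, for some $c>0$, we have $u_+\ge c\tau_+$ and $v_+\ge c\tau_+$ in a neighborhood of $x_0$. We denote by $\Deg$ the set of the other points of $\partial\Om_+\cap D$. It is closed in $D$.
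\end{definition}

\begin{theorem}\label{t:main}
Let $\Om$ be almost-optimal. Then $uv\ge0$, and the following holds.
\begin{enumerate}[\rm(i)]
\item If $f,g\ge0$, then $u\ge c\tau_\Om$ and $v\ge c\tau_\Om$ in $D$ for some $c>0$. In particular, $\Deg=\emptyset$.
\item Near a non-degenerate point, $u,v,\tau_\pm$ are Lipschitz continuous. The set of non-degenerate singular points outside $\Gamma$ is empty if $d<d^*$, and has Hausdorff dimension at most $d-d^*$ otherwise. At the regular points outside $\Gamma$ we have $|\nabla u||\nabla v|=Q$.
\item Every $x_0\in\Gamma$ is a non-degenerate boundary point of both phases. If $f,g$ are continuous and $Q$ is $C^2$ near $x_0$, then $x_0$ is regular for both phases.
\item $\HH^{d-1}(\Deg\setminus\Om_+)=0$.
\item Suppose that $\Om$ minimizes $\FF$ and that every point of $D$ is a Lebesgue point of $f$ and $g$. Then $\Deg\subset\Om_+$. Moreover, $\Deg$ is empty if $d\le3$ and has Hausdorff dimension at most $d-3$ if $d\ge4$.
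\end{enumerate}
\end{theorem}

\section{A comparison principle}\label{s:comparison}
For $s\in(0,1]$, let $r(s)>0$ be such that \eqref{e:AO} holds with $\eps=s^2/L$ in all balls of radius $2r(s)$. If $\Om$ minimizes $\FF$, we take $r(s)=+\infty$. Let $A\subset\Om$ be a quasi-open set such that $\Om\setminus A$ lies in one of these balls, and let $P$ be the projection on the orthogonal complement of $H^1_0(A)$. By (F1), $\FF(A)-\FF(\Om)=\ip{Pu}{Pv}-\int_{\Om\setminus A}Q$. Therefore
\begin{equation}\label{e:inward}
L^{-1}|\Om\setminus A|\le\ip{Pu}{Pv}+s^2\|P\tau_\Om\|^2.
\end{equation}
This is the only consequence of \eqref{e:AO} used in this section. We begin with the sign of $v$. The following condition is familiar from the theory of relaxed problems; see \cite{bubu,buve}.

\begin{lemma}\label{l:sign}
We have $uv\ge0$. In particular, $v_\pm\ge0$.
\end{lemma}
\begin{proof}
Write $\tau=\tau_\Om$. At almost every $x\in\Om$ we have $\tau(x)>0$, and the Sobolev functions $u,v,\tau$ are differentiable in the $L^2$ sense. Fix such a point and put $a:=u(x)/\tau(x)$, $b:=v(x)/\tau(x)$ and $A:=\Om\setminus\overline B_r(x)$. The functions $u-a\tau$ and $v-b\tau$ vanish at $x$, so (F1) gives
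$$\|P(u-a\tau)\|^2+\|P(v-b\tau)\|^2\le Cr^d.$$
On the other hand, $P\tau=\tau$ in $B_r(x)$, so $\|P\tau\|^2\ge cr^{d-1}$ by \eqref{e:sobolev}. Thus $\ip{Pu}{Pv}=(ab+o(1))\|P\tau\|^2$ as $r\to0$. By \eqref{e:inward}, $ab+s^2\ge0$ for every $s$.
\end{proof}

A \emph{part} of $\Om_+$ is a quasi-open set $U\subset\Om_+$ such that $\Om\setminus U$ is quasi-open too. The main example is $U=\Om_+$. By (F2), the functions $u_U=R_Uf$, $v_U:=R_Ug$ and $\tau_U$ are the restrictions to $U$ of $u$, $v$ and $\tau_\Om$. In particular, $0\le u_U,v_U\le L\tau_U$.

\begin{proposition}[Comparison principle]\label{p:comparison}
There is $\kappa=\kappa(d,L)\in(0,1/4)$ with the following property. Let $U$ be a part of $\Om_+$, $x_0\in\R^d$, $s\in(0,1]$ and
\begin{equation}\label{e:radius}
0<r\le\min\Big\{r(s),\frac{\kappa s}{4L}\Big\}.
\end{equation}
If $h\in H^1_0(U)$ satisfies $-\Delta h\le\kappa/r$ and $h\le\kappa r$ in $U\cap B_{2r}(x_0)$, then
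$$h\le s\,\tau_U+\frac{v_U}s\qquad\text{in }B_r(x_0).$$
The same holds with $u_U$ in place of $v_U$.
\end{proposition}
\begin{proof}
Since \eqref{e:inward} is symmetric in $u$ and $v$, it suffices to treat $w:=s\tau_U+v_U/s$. Put $F:=\kappa/r$. By \eqref{e:radius}, the Laplacians in $U$ of $w$, $su_U/L$, $v_U/s$ and $s\tau_U$ are bounded by $F$ in absolute value. In this proof, $C$ depends only on $d$ and $L$.\smallskip

\noindent{\bf Step 1. A weak Hardy inequality.} We claim that every non-negative $\varphi\in H^1_0(U\cap B_{2r}(x_0))$ satisfies
\begin{equation}\label{e:hardy}
\big|U\cap\{\varphi\ge w\}\big|\le C\Big(\|\varphi\|^2+F^2|\{\varphi>0\}|^{1+\frac2d}\Big).
\end{equation}
Let $E:=U\cap\{\varphi\ge w\}$. Since $w>0$ in $U$, the set $E$ lies in $B_{2r}(x_0)$. The set $A:=\Om\setminus E=(\Om\setminus U)\cup\{w>\varphi\}$ is quasi-open. Let $y$ be one of the functions
$$y_1:=su_U/L,\qquad y_2:=v_U/s,\qquad y_3:=s\tau_U.$$
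Then $0\le y\le w$, so $(y-\varphi)^+\in H^1_0(A)$ and $Py=P(y\wedge\varphi)$. Setting $\zeta:=(\varphi-y)^+$, we get
$$\|Py\|^2\le\|y\wedge\varphi\|^2=\|\varphi\|^2-\|\zeta\|^2-2\ip y\zeta\le\|\varphi\|^2-\|\zeta\|^2+2F\int\zeta.$$
By \eqref{e:sobolev}, this is bounded by the right-hand side of \eqref{e:hardy}. Since $P$ vanishes on $H^1_0(\Om\setminus U)$, \eqref{e:inward} gives $L^{-1}|E|\le L\|Py_1\|\|Py_2\|+\|Py_3\|^2$. The claim follows.\smallskip

\noindent{\bf Step 2. Iteration.} We replace $h$ by $r^{-1}h(x_0+r\,\cdot)$, and likewise $w$ and $\varphi$. Then \eqref{e:hardy} holds in $B_2$ with $F=\kappa$, and $h\le\kappa$, $-\Delta h\le\kappa$, $|\Delta w|\le\kappa$. For $n\ge0$, let $\rho_n:=1+2^{-n}$ and
$$h_n:=\big(h-(1-2^{-n})w\big)^+,\qquad m_n:=|\{h_n>0\}\cap B_{\rho_n}|,\qquad X_n:=\int_{B_{\rho_n}}h_n^2+\kappa^2m_n^{1+\frac2d}.$$
Let $\eta_n$ be a standard cut-off function, supported in $B_{\rho_n}$ and equal to $1$ in $B_{\rho_{n+1}}$. Testing with $\eta_n^2h_n$ gives
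$$\|\eta_nh_n\|^2\le\int h_n^2|\nabla\eta_n|^2+2\kappa\int\eta_nh_n,$$
and thus $\|\eta_nh_n\|^2\le C4^nX_n$ by \eqref{e:sobolev}. On $\{h_{n+1}>0\}\cap B_{\rho_{n+1}}$ we have $2^{n+1}\eta_nh_n\ge w$. Hence \eqref{e:hardy} yields $m_{n+1}\le C16^nX_n$. By the H\"older and Sobolev inequalities,
$$\int_{B_{\rho_{n+1}}}h_{n+1}^2\le m_{n+1}^{1/d}\|\eta_nh_n\|_{L^{p_*}}^2\le C4^nm_{n+1}^{1/d}X_n.$$
Since $m_{n+1}\le|B_2|$, we conclude that $X_{n+1}\le C^{n+1}X_n^{1+1/d}$. As $X_0\le C\kappa^2$, we have $X_n\to0$ if $\kappa$ is small. This means that $h\le w$ in $B_1$.
\end{proof}

\begin{corollary}\label{c:upper}
There are $r_0,c,C>0$ such that, for every part $U$, every $x\in\R^d$ and every $r\le r_0$:
\begin{enumerate}[\rm(a)]
\item if $h\in H^1_0(U)$ and $-\Delta h\le F$ in $U\cap B_{2r}(x)$, with $F\ge0$ constant, then
$$h\le C\Big(\frac1r\sup_{B_{2r}(x)}h^++Fr\Big)\tau_U\qquad\text{in }B_r(x);$$
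\item $\sup_{B_r(x)}\tau_U\ge cr$ if $x\in\supp\tau_U$;
\item $\tau_{U\cap B_r(x)}\le Cr\,\tau_U$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), apply Proposition \ref{p:comparison} with $s=1$ to a multiple of $h$, and use $v_U\le L\tau_U$. For (b), take $h=\tau_U$ in (a) and decrease $r_0$. For (c), take $h=\tau_{U\cap B_r(x)}$, which satisfies $h\le r^2$ and $-\Delta h\le1$ in $\R^d$.
\end{proof}

Next we apply Proposition \ref{p:comparison} to $h=3s\tau_U-v_U/s$, for which $-\Delta h\le4L/s$. We obtain that, under the condition \eqref{e:radius},
\begin{equation}\label{e:hopf}
3s^2\tau_U-v_U\le\kappa rs\quad\text{in }B_{2r}(x_0)\qquad\Longrightarrow\qquad v_U\ge s^2\tau_U\quad\text{in }B_r(x_0).
\end{equation}
We will also use an elementary fact about bounded functions $\phi\ge0$:
\begin{equation}\label{e:iteration}
\phi(r)\le o(1)\phi(2r)+Cr^2\quad\text{as }r\to0\qquad\Longrightarrow\qquad\phi(r)=O(r^2).
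\end{equation}

\begin{corollary}[Hopf-type bounds]\label{c:hopf}
Let $U$ be a part and $x_0\in\R^d$. In each of the following cases, $v_U\ge c\tau_U$ near $x_0$ for some $c>0$:
\begin{enumerate}[\rm(a)]
\item $\liminf_{r\to0}r^{-1}\sup_{B_r(x_0)}\tau_U<\infty$;
\item $\Om$ minimizes $\FF$ and $\tau_U(x_0)=0$;
\item $v_U(x_0)>0$.
\end{enumerate}
This statement and \eqref{e:hopf} also hold with $u_U$ in place of $v_U$.
\end{corollary}
\begin{proof}
We check the hypothesis of \eqref{e:hopf}. In case (a), there is $M\ge1$ such that $\tau_U\le Mr$ in $B_{2r}(x_0)$ for arbitrarily small $r$, and we take $s=\kappa/(3M)$. In case (b), upper semicontinuity gives $\tau_U\le\kappa^2/(12L)$ in $B_{2r}(x_0)$ for small $r$, and we take $s=4Lr/\kappa$.

In case (c), fix $s$ with $3s^2\tau_U(x_0)<v_U(x_0)$ and let $h:=(3s^2\tau_U-v_U)^+$. The set $\{h>0\}$ has density zero at $x_0$. By (F3), (F4) and \eqref{e:iteration}, $\sup_{B_{2r}(x_0)}h=O(r^2)$, which is less than $\kappa rs$ for small $r$.
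\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}\,(i)]
Here $\Om=\Om_+$. Write $\tau=\tau_\Om$ and $h_M:=(\tau-Mv)^+$. Since $g\ge0$, we have $\|h_M\|^2\le\int\tau$ and $-\Delta h_M\le1$ in $\R^d$. As $M\to\infty$, $h_M$ decreases to $h:=\tau\ind_{\{v=0\}}$, which therefore belongs to $H^1_0(\Om)$. Since $h(\tau-h)=0$, the set $U:=\{h>0\}$ is a part, and $v_U=0$.

Suppose that $h\not\equiv0$, and let $x_0$ be a point of $\supp\tau_U$ of maximal norm. Comparison with the ball $B_{|x_0|}$ gives $\tau_U\le C|x-x_0|$. By Corollary \ref{c:hopf}\,(a), $0=v_U\ge c\tau_U$ near $x_0$, a contradiction.

Thus $h_M\to0$, uniformly by (F4). In Corollary \ref{c:upper}\,(a) we choose first $r$ small and then $M$ large, and we get $h_M\le\tau/2$ everywhere. Hence $\tau\le2Mv$. The argument for $u$ is the same.
\end{proof}

\section{A boundary Harnack inequality}\label{s:harnack}
The following estimate is classical \cite{fh,acf,acs}. We recall the proof, since our functions are not known to be continuous.

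\begin{lemma}\label{l:acf}
Let $w_1,w_2\in H^1(B_R)$ be non-negative, bounded and subharmonic, with $w_1w_2=0$. Then, for $r\le R$,
$$\sup_{B_r}w_1\cdot\sup_{B_r}w_2\le C\Big(\frac rR\Big)^{2+\sigma}\sup_{B_R}w_1\cdot\sup_{B_R}w_2$$
with $\sigma=0$ and $C=C(d)$. If $|\{w_1=w_2=0\}\cap B_t|\ge\theta|B_t|$ for some $\theta>0$ and all $t\le R$, the inequality holds with $\sigma>0$ and $C$ depending on $d$ and $\theta$.
\end{lemma}
\begin{proof}
Adding a variable, we may assume that $d\ge3$. We may also assume that $r\le R/8$ and that neither function vanishes identically in $B_r$. Put $H_i(t):=\fint_{\partial B_t}w_i^2$ and $I_i:=tH_i'+(d-2)H_i$. Since $w_i^2$ is subharmonic, $I_i$ is non-decreasing and
$$c\sup_{B_{t/2}}w_i^2\le I_i(t)\le C\sup_{B_{2t}}w_i^2.$$
Let $\gamma(m)(\gamma(m)+d-2)$, with $\gamma(m)\ge0$, be the first Dirichlet eigenvalue of a cap of relative measure $m$ in the unit sphere. Let $m_i(t)$ be the relative measure of $\{w_i>0\}$ in $\partial B_t$, and $\gamma_i:=\gamma(m_i(t))$. By the Faber--Krahn inequality on the sphere,
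$$tI_i'\ge2t^2\fint_{\partial B_t}|\nabla w_i|^2\ge2\fint_{\partial B_t}\big(t^2(\partial_tw_i)^2+\gamma_i(\gamma_i+d-2)w_i^2\big)\ge2\gamma_iI_i.$$
The Friedland--Hayman inequality \cite{fh} states that $\gamma_1+\gamma_2\ge2$. Integrating from $2r$ to $R/2$ gives the first claim.

The function $\gamma$ is continuous and strictly decreasing, and $\gamma(0^+)=\infty$. Hence $\gamma_1+\gamma_2\ge2+c(\theta)$ whenever $m_1+m_2\le1-\theta/4$. Under the density assumption, this happens for a fixed proportion of the radii in each interval $(\theta t/4,t)$. The second claim follows.
\end{proof}

\begin{corollary}\label{c:product}
There is $C>0$ such that $T_+(x,r)\,T_-(x,r)\le Cr^2$ for all $x$ and $r$. If $x_0\in\Gamma$, then $T_\pm(x_0,r)\le Cr$ and $x_0$ is a non-degenerate boundary point of both phases.
\end{corollary}
\begin{proof}
By Corollary \ref{c:upper}\,(c), for a fixed small $R$ the functions $\tau_\pm-\tau_{\Om_\pm\cap B_R(x)}$ are at least $\tau_\pm/2$. They are subharmonic in $B_R(x)$ by (F3), so Lemma \ref{l:acf} gives the first claim. The second follows from Corollaries \ref{c:upper}\,(b) and \ref{c:hopf}\,(a).
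\end{proof}

\begin{proposition}[Boundary Harnack inequality]\label{p:harnack}
Let $x\in\partial\Om_+$ be such that $|B_t(x)\setminus\Om_+|\ge\theta|B_t|$ for all $t\le r_1$, where $\theta,r_1>0$. Then, for $w=u_+$ and $w=v_+$,
$$\osc_{\Om_+\cap B_r(x)}\frac w{\tau_+}\le Cr^\alpha\qquad\text{for all }r>0,$$
where $C$ and $\alpha>0$ depend on $x$ only through $\theta$ and $r_1$.
\end{proposition}
\begin{proof}
Let $x=0$, let $\omega$ be the oscillation, and let $\lambda\in[0,L]$ be the midpoint between the infimum and the supremum of $w/\tau_+$ in $\Om_+\cap B_r$. Write $w-\lambda\tau_+=R_{\Om_+}k$ with $|k|\le2L$. For $2r\le R\le\min\{r_0,r_1\}$, set
$$h:=R_{\Om_+}k-R_{\Om_+\cap B_R}k.$$
Then $h$ is bounded and harmonic in $\Om_+\cap B_R$. By Corollary \ref{c:upper}\,(c), $|h-(w-\lambda\tau_+)|\le CR\tau_+$. Applying Corollary \ref{c:upper}\,(a) to $h$ and to $-h$, we find
$$\frac\omega2\le CR+\frac Cr\min\Big\{\sup_{B_{2r}}h^+,\ \sup_{B_{2r}}h^-\Big\}.$$
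The functions $h^\pm$ are subharmonic in $B_R$ and vanish almost everywhere outside $\Om_+$. By Lemma \ref{l:acf}, the minimum is at most $C(r/R)^{1+\sigma/2}$. For small $r$ we choose $R=r^\alpha$ with $\alpha=\sigma/(4+\sigma)$. For the other radii we use $\omega\le L$.
\end{proof}

\section{Regularity at the non-degenerate points}\label{s:regularity}

\subsection{Outward perturbations and Lipschitz continuity}
By (F3), $\mu:=\Delta\tau_++1$ is a non-negative measure on $\R^d$. We have the standard estimates
\begin{equation}\label{e:mean}
-r^2\le\fint_{B_r(x)}\tau_+-\tau_+(x)\le C\int_0^r\frac{\mu(B_t(x))}{t^{d-1}}\,dt,\qquad\mu(B_r(x))\le Cr^{d-2}\big(T_+(x,2r)+r^2\big).
\end{equation}

\begin{lemma}\label{l:outward}
Suppose that $u_+\ge a\tau_+$ and $v_+\ge b\tau_+$ in $B_{2r}(x)\subset D$, with $a,b\in[0,L]$. If $A$ is quasi-open and $\Om_+\subset A\subset\Om_+\cup B_r(x)$, then
\begin{equation}\label{e:outward}
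\int g\,(R_Af-u_+)\ge ab\,\|\tau_A-\tau_+\|^2-4L^2\int_{A\setminus\Om_+}\tau_A.
\end{equation}
If moreover $B_r(x)\cap\Om_-=\emptyset$ and \eqref{e:AO} holds in $B_r(x)$ with $\eps=ab/2$, then
\begin{equation}\label{e:mu}
ab\,\mu\big(B_{r/2}(x)\big)^2\le Cr^{d-2}|B_r(x)\setminus\Om_+|,\qquad C=C(d,D,L).
\end{equation}
\end{lemma}
\begin{proof}
For $w=R_{\Om_+}h$, define $Sw\in H^1_0(A)$ by
$$\ip{Sw}\zeta=\int_{\Om_+}h\zeta-\ip w\zeta\qquad\text{for all }\zeta\in H^1_0(A).$$
The right-hand side vanishes on $H^1_0(\Om_+)$. It is therefore unchanged if we multiply $\zeta$ by a cut-off function supported in $B_{2r}(x)$ and equal to $1$ in $B_r(x)$.

Suppose that $w\ge0$ in $B_{2r}(x)$. Applying (F3) to $w+t\tau_+$ and letting $t\to0$, we get $\Delta w+h\ind_{\Om_+}\ge0$ in $B_{2r}(x)$. Thus $\ip{Sw}\zeta\ge0$ for all $\zeta\ge0$, and in particular $Sw\ge0$. It follows that $0\le Su_+,Sv_+\le LS\tau_+$ and
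$$\ip{Su_+}{Sv_+}-ab\|S\tau_+\|^2=\ip{S(u_+-a\tau_+)}{Sv_+}+a\ip{S\tau_+}{S(v_+-b\tau_+)}\ge0.$$
Let $E:=A\setminus\Om_+$. We have $R_Ah-w=Sw+R_A(h\ind_E)$, and in particular $S\tau_++R_A\ind_E=\tau_A$ on $E$. Expanding the scalar products gives
\begin{align*}
\int g\,(R_Af-u_+)&=\ip{R_Af-u_+}{R_Ag-v_+}\ge\ip{Su_+}{Sv_+}-2L^2\int_E\tau_A,\\
\|\tau_A-\tau_+\|^2&\le\|S\tau_+\|^2+2\int_E\tau_A.
\end{align*}
This proves \eqref{e:outward}.

Now take $A=\Om_+\cup B_r(x)$ and use $A\cup\Om_-$ in \eqref{e:AO}. By (F2) and \eqref{e:outward}, $ab\|\tau_A-\tau_+\|^2\le C|E|$. Finally, if $\eta$ is a cut-off function supported in $B_r(x)$ and equal to $1$ in $B_{r/2}(x)$, then
$$\mu(B_{r/2}(x))\le\int\eta\,d\mu=\ip{\tau_A-\tau_+}\eta\le Cr^{\frac d2-1}\|\tau_A-\tau_+\|.\qedhere$$
\end{proof}

\begin{proposition}\label{p:lipschitz}
Let $x_0\in\partial\Om_+\cap D$ be non-degenerate. Then $\tau_+,u_+,v_+$ are Lipschitz continuous near $x_0$. Moreover, there are $\theta,r_1>0$ such that $|B_r(x)\setminus\Om_+|\ge\theta|B_r|$ for all $x\in\partial\Om_+\cap B_{r_1}(x_0)$ and $r\le r_1$.
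\end{proposition}
\begin{proof}
Throughout the proof, $x$ is close to $x_0$ and $r$ is small.\smallskip

\noindent{\bf Step 1. Lipschitz continuity.} We claim that $\mu(B_{r/2}(x))\le Cr^{d-1}$. If $B_r(x)\cap\Om_-=\emptyset$, this follows from \eqref{e:mu}. Otherwise, $T_-(x,2r)\ge cr$ by Corollary \ref{c:upper}\,(b). Then $T_+(x,2r)\le Cr$ by Corollary \ref{c:product}, and the claim follows from \eqref{e:mean}.

By \eqref{e:mean}, the means of $\tau_+$ converge uniformly near $x_0$, so $\tau_+$ is continuous there. At points $x\in\partial\Om_+$ we then have $\tau_+(x)=0$, and $T_+(x,r)\le Cr$ by \eqref{e:mean} and (F4). Since $0\le u_+,v_+\le L\tau_+$, the interior gradient estimates give the Lipschitz bounds.\smallskip

\noindent{\bf Step 2. Density.} Let $x\in\partial\Om_+$. By Corollary \ref{c:upper}\,(b), (F4), \eqref{e:mean} and Step 1, for every $\rho\in(0,1)$,
$$cr\le\int_0^r\frac{\mu(B_t(x))}{t^{d-1}}\,dt\le C\rho r+r(\rho r)^{1-d}\mu(B_r(x)).$$
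Choosing $\rho$ small, we get $\mu(B_r(x))\ge cr^{d-1}$. If $B_r(x)\cap\Om_-=\emptyset$, then \eqref{e:mu} gives $|B_r(x)\setminus\Om_+|\ge cr^d$. Otherwise, Corollaries \ref{c:upper}\,(b) and \ref{c:product} give $cr\le T_-(x,2r)\le T_-(x,4r)\le Cr$. By (F4), $|\Om_-\cap B_{4r}(x)|\ge cr^d$. In both cases, $|B_{4r}(x)\setminus\Om_+|\ge cr^d$.
\end{proof}

\subsection{The blow-up limits}
Let $x_0\in\partial\Om_+\cap D$ be non-degenerate. By Corollary \ref{c:product}, either $\Om_-$ does not meet a neighborhood of $x_0$, or $x_0\in\Gamma$ is non-degenerate for both phases. By Propositions \ref{p:lipschitz} and \ref{p:harnack}, the functions
$$a_\pm(x):=\lim_{\Om_\pm\ni y\to x}\frac{u_\pm(y)}{\tau_\pm(y)},\qquad b_\pm(x):=\lim_{\Om_\pm\ni y\to x}\frac{v_\pm(y)}{\tau_\pm(y)},\qquad q_\pm:=\frac{a_\pm b_\pm}Q$$
are well defined, positive and H\"older continuous on $\partial\Om_\pm$ near $x_0$. We set
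$$Z:=\sqrt{q_+(x_0)}\,\tau_+-\sqrt{q_-(x_0)}\,\tau_-,\qquad\GG(W;B):=\int_B|\nabla W|^2+|\{W\ne0\}\cap B|,$$
with the convention $q_-(x_0)=1$ if $x_0\notin\Gamma$.

\begin{lemma}\label{l:blowup}
Let $x_n\in\partial\Om_+$, $x_n\to x_0$ and $r_n\to0$. A subsequence of $Z_n:=r_n^{-1}Z(x_n+r_n\,\cdot)$ converges locally uniformly to a Lipschitz function $Z_0$ that minimizes $\GG$ in every ball. The supports of $Z_n^\pm$ converge locally in the Hausdorff sense to those of $Z_0^\pm$, and $0\in\partial\{Z_0>0\}$.
\end{lemma}
\begin{proof}
All the claims except minimality follow from Proposition \ref{p:lipschitz} and Corollary \ref{c:upper}\,(b).\smallskip

\noindent{\bf Step 1. Almost-minimality of $Z$.} Let $B=B_r(x)$ with $x\in\partial\Om_+$. We claim that, as $x\to x_0$ and $r\to0$,
\begin{equation}\label{e:almostmin}
\GG(Z;B)\le\GG(W;B)+o(r^d)\qquad\text{for all }W\in Z+H^1_0(B).
\end{equation}
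We may assume that $\GG(W;B)\le Cr^d$, and that $W\ge0$ in $B$ if $x_0\notin\Gamma$. Since
$$\GG(W\vee Z;B)+\GG(W\wedge Z;B)=\GG(W;B)+\GG(Z;B),$$
it suffices to treat $W\ge Z$ and $W\le Z$. We take $W\ge Z$. The other case is the same with the phases exchanged, and if $x_0\notin\Gamma$ the terms involving the negative phase are absent. Below, $a_\pm,b_\pm,q_\pm$ are evaluated at $x_0$.

Let $\varphi_\pm:=W^\pm/\sqrt{q_\pm}$, $A_\pm:=\{\varphi_\pm>0\}$ and $N_\pm:=\|\tau_{A_\pm}-\tau_\pm\|$. Then $A_+\supset\Om_+$ and $A_-\subset\Om_-$. By \eqref{e:sobolev},
$$\int_{A_+\setminus\Om_+}\tau_{A_+}\le\int_B(\tau_{A_+}-\tau_+)\le Cr^{\frac{d+1}2}N_+.$$
We apply \eqref{e:outward} with $a=a_+-o(1)$ and $b=b_+-o(1)$, and get
$$\int g\,(R_{A_+}-R_{\Om_+})f\ge a_+b_+N_+^2-o(1)(N_+^2+r^d).$$
In $B_{2r}(x)$ we have $\tau_-\le Cr$ and $|u_--a_-\tau_-|+|v_--b_-\tau_-|=o(r)$. Hence (F1) gives $N_-^2\le Cr^d$ and
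$$\int g\,(R_{A_-}-R_{\Om_-})f=-a_-b_-N_-^2+o(r^d).$$
The set $A:=A_+\cup A_-$ satisfies $\delta(A)\le N_+^2+N_-^2+|B|$. By \eqref{e:AO}, (F2) and the continuity of $Q$,
$$q_+N_+^2-q_-N_-^2\le|A|-|\Om|+o(1)(N_+^2+r^d).$$
In particular $N_+^2\le Cr^d$, so the error term is $o(r^d)$. Finally, $\int\tau_{A_\pm}\ge2\int\varphi_\pm-\|\varphi_\pm\|^2$, and the Poincar\'e inequality in $B$ gives
$$\pm N_\pm^2=\int(\tau_{A_\pm}-\tau_\pm)\ge\|\tau_\pm\|^2-\|\varphi_\pm\|^2-Cr^{d+1}.$$
The last two displays yield \eqref{e:almostmin}.\smallskip

\noindent{\bf Step 2. Passage to the limit.} Let $W\in Z_0+H^1_0(B_R)$ and $R'>R$, and let $\eta$ be a cut-off function supported in $B_{R'}$ and equal to $1$ in $B_R$. Put $e_n:=Z_n-Z_0$ and $W_n:=W+(1-\eta)e_n$. Since $e_n\to0$ uniformly and weakly in $H^1(B_{R'})$,
$$\int_{B_{R'}}\big(|\nabla W_n|^2-|\nabla Z_n|^2\big)=\int_{B_R}\big(|\nabla W|^2-|\nabla Z_0|^2\big)-\int\big(1-(1-\eta)^2\big)|\nabla e_n|^2+o(1).$$
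By \eqref{e:almostmin} and Fatou's lemma, $\GG(Z_0;B_R)\le\GG(W;B_R)+|B_{R'}\setminus B_R|$. We let $R'\to R$.
\end{proof}

\subsection{One-phase points}
We use two known results. First, non-negative minimizers of $\GG$ satisfy the condition $|\nabla Z_0|=1$ on the free boundary in the viscosity sense. Their singular set is empty for $d<d^*$ and has dimension at most $d-d^*$ otherwise \cite{ac,weiss,book}. The second result is the following.

\begin{theorem}[De Silva \cite{desilva}]\label{t:desilva}
Given $\beta\in(0,1)$, there are $\bar\eps,\alpha>0$ with the following property. Let $z\ge0$ be a viscosity solution in $B_1$ of $\Delta z=h$ in $\{z>0\}$ and $|\nabla z|=k$ on $\partial\{z>0\}$, with $h$ continuous and $0\in\partial\{z>0\}$. If
$$\|h\|_\infty+\|k-1\|_{C^{0,\beta}}\le\bar\eps\qquad\text{and}\qquad(x_d-\bar\eps)^+\le z\le(x_d+\bar\eps)^+\quad\text{in }B_1,$$
then $\partial\{z>0\}$ is a $C^{1,\alpha}$ graph in $B_{1/2}$, with a universal bound.
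\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}\,(ii)]
The Lipschitz continuity is contained in Proposition \ref{p:lipschitz}. Let $x_0\notin\Gamma$ be non-degenerate, and let $Z_0$ be a limit given by Lemma \ref{l:blowup} with $x_n=x_0$. If $\varphi$ is smooth and $\varphi^+$ touches $Z$ at $x_0$ from below or from above, then $(\nabla\varphi(x_0)\cdot x)^+$ touches $Z_0$ at the origin from the same side. Since $Z_0$ is a viscosity solution and $x_0$ is arbitrary, we get
\begin{equation}\label{e:scalar}
-\Delta\tau_+=1\quad\text{in }\Om_+,\qquad|\nabla\tau_+|=q_+^{-1/2}\quad\text{on }(\partial\Om_+\cap D)\setminus(\Gamma\cup\Deg)
\end{equation}
in the viscosity sense.

Let $\Sigma$ be the set of non-degenerate singular points outside $\Gamma$. By Theorem \ref{t:desilva} and Lemma \ref{l:blowup}, every limit of points of $r_n^{-1}(\Sigma-x_0)$ is a singular point of $\partial\{Z_0>0\}$. Thus $\Sigma=\emptyset$ if $d<d^*$. Let $d\ge d^*$, and suppose that $\HH^t(\Sigma)>0$ for some $t>d-d^*$. Then we can choose $x_0\in\Sigma$ and $r_n\to0$ with $\HH^t_\infty(\Sigma\cap B_{r_n}(x_0))\ge cr_n^t$. By the upper semicontinuity of the Hausdorff content $\HH^t_\infty$, the singular set of $Z_0$ has positive $\HH^t$ measure, a contradiction.

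Finally, $T_+(x_0,r)\le Cr$ at a regular point $x_0$, so regular points are non-degenerate. If $x_0\notin\Gamma$, then \eqref{e:scalar} holds classically at $x_0$, and $|\nabla u||\nabla v|=a_+b_+|\nabla\tau_+|^2=Q$.
\end{proof}

\subsection{Two-phase points}
Every Lipschitz global minimizer $Z_0$ of $\GG$ with a point $y\in\partial\{Z_0>0\}\cap\partial\{Z_0<0\}$ has the form
\begin{equation}\label{e:twoplane}
Z_0(x)=\beta\,(x-y)\cdot\nu,\qquad\beta\ge1,\quad|\nu|=1.
\end{equation}
Indeed, its blow-ups at $y$ have this form \cite[Section 2]{dsv}, so its Weiss energy at $y$ tends to $|B_1|$ as $r\to0$. The limit as $r\to\infty$ is the measure in $B_1$ of the support of a homogeneous blow-down, which is at most $|B_1|$. By the monotonicity formula \cite{weiss,dsv}, $Z_0$ is homogeneous about $y$.

We use the theorem of \cite{dsv} in its version for viscosity solutions with a right-hand side (Theorem 3.1 and Section 4 of that paper; see also \cite{matrve}). The right-hand side enters its proof only through its $L^\infty$ norm.

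\begin{theorem}[De Philippis, Spolaor and Velichkov]\label{t:dsv}
Let $z$ be Lipschitz continuous in a ball, with $\Delta z$ bounded and continuous in $\{z\ne0\}$. Suppose that $\sup_{B_r(x)}z^\pm\ge cr$ for $x\in\partial\{\pm z>0\}$ and small $r$, and that, in the viscosity sense,
\begin{align*}
|\nabla z^\pm|=1\quad&\text{on }\partial\{\pm z>0\}\setminus\partial\{\mp z>0\},\\
|\nabla z^+|=|\nabla z^-|\ge1\quad&\text{on }\partial\{z>0\}\cap\partial\{z<0\}.
\end{align*}
Suppose also that the blow-ups of $z$ at the points of $\partial\{z>0\}\cap\partial\{z<0\}$ have the form $\beta\,x\cdot\nu$, with $\beta\ge1$ and $|\nu|=1$. Then $\partial\{z>0\}$ and $\partial\{z<0\}$ are $C^{1,\alpha}$ graphs near each of these points.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}\,(iii)]
The first claim is in Corollary \ref{c:product}. Let $x_0\in\Gamma$. We will apply Theorem \ref{t:dsv} near $x_0$ to
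$$z:=Q^{-1/2}\big(\sqrt{u_+v_+}-\sqrt{u_-v_-}\big).$$
At every boundary point near $x_0$, $z$ has the same blow-ups as the function $Z$ associated with that point. Hence the free boundary conditions and the form of the blow-ups follow from Lemma \ref{l:blowup} and \eqref{e:twoplane}, as in the proof of \eqref{e:scalar}. The lower bound on $\sup z^\pm$ follows from Corollary \ref{c:upper}\,(b), and $z$ is Lipschitz since $u_\pm\asymp v_\pm$. It remains to bound $\Delta z$, and it suffices to do so in $\Om_+$.\smallskip

\noindent{\bf Step 1. Flatness.} We claim that every limit in Lemma \ref{l:blowup} satisfies $Z_0^+=\beta(x\cdot\nu)^+$, with $\beta\ge1$ and $|\nu|=1$. Let $\rho_n:=\dist(x_n,\Gamma)$, which tends to zero. If $\rho_n/r_n$ is bounded along a subsequence, the claim follows from \eqref{e:twoplane}.

Suppose that $\rho_n/r_n\to\infty$. By the previous case, a subsequence of $\rho_n^{-1}Z^+(x_n+\rho_n\,\cdot)$ converges to $\beta(x\cdot\nu)^+$ with $\beta\ge1$. By \eqref{e:scalar}, these functions solve one-phase problems in $B_1$, with right-hand sides tending to $0$ and boundary data tending to $1$ in a H\"older norm. Viscosity supersolutions are stable under uniform convergence, so $\beta=1$. Theorem \ref{t:desilva} now gives uniform $C^{1,\alpha}$ bounds at the scale $\rho_n$. Therefore the limit at the smaller scale $r_n$ is a half-plane solution of slope $1$.\smallskip

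\noindent{\bf Step 2. Improving the H\"older exponent.} Let $w\in\{u_+,v_+\}$ and
$$E(x,r):=\min_{\lambda\in\R}\,\sup_{B_r(x)}|w-\lambda\tau_+|,\qquad M(x,r):=\max\{E(x,r),r^{7/4}\}.$$
An optimal $\lambda$ satisfies $|\lambda|\le2L$. We claim that, for a small dimensional constant $\rho$, we have $E(x,\rho r)\le\rho^{7/4}M(x,r)$ for all $x\in\partial\Om_+$ close to $x_0$ and all small $r$. Suppose that this fails along $x_n\to x_0$ and $r_n\to0$. With $\lambda_n$ optimal for $E(x_n,r_n)$, set
$$w_n(y):=\frac{(w-\lambda_n\tau_+)(x_n+r_ny)}{M(x_n,r_n)}.$$
In $B_1$ we have $|w_n|\le1$ and, by (F3), $\Delta|w_n|\ge-Cr_n^{1/4}$. In $\{Z_n>0\}$ we have $|\Delta w_n|\le Cr_n^{1/4}$. By Step 1, along a subsequence, $w_n=0$ in $B_1\cap\{y\cdot\nu<-o(1)\}$. A barrier then gives $|w_n|\le C(y\cdot\nu)^++o(1)$ in $B_{3/4}$.

Hence a subsequence converges uniformly in $B_{1/2}$ to a continuous function that is harmonic in $\{y\cdot\nu>0\}$ and zero elsewhere. In $B_\rho$, this limit is within $C_d\rho^2$ of a multiple of $(y\cdot\nu)^+$, which is a uniform limit of multiples of $Z_n^+$. This is a contradiction if $C_d\rho^2<\rho^{7/4}$. Iterating the claim, we obtain $E(x,r)\le Cr^{7/4}$.\smallskip

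\noindent{\bf Step 3. Conclusion.} Let $y\in\Om_+$ be close to $x_0$ and let $r:=\dist(y,\partial\Om_+)$. By Corollary \ref{c:upper}\,(b), the Harnack inequality and the Lipschitz bound, $\tau_+(y)\asymp r$. Step 2 and the interior gradient estimates give $|\nabla(w/\tau_+)|(y)\le Cr^{-1/4}$. Thus both terms in
$$\Delta\sqrt{uv}=-\frac{fv+gu}{2\sqrt{uv}}-\frac14\sqrt{uv}\,\Big|\nabla\log\frac uv\Big|^2$$
are bounded. Since $Q$ is $C^2$ and $\sqrt{uv}$ is Lipschitz, $\Delta z$ is bounded.
\end{proof}

\section{The degenerate points}\label{s:degenerate}

\begin{proof}[Proof of Theorem \ref{t:main}\,(iv)]
Let $x\in\Deg\setminus\Om_+$. Then $\tau_+(x)=0$, and $T_+(x,r)/r\to\infty$ by Corollary \ref{c:hopf}\,(a). By (F4) and \eqref{e:mean}, $\limsup_{r\to0}r^{1-d}\mu(B_r(x))=\infty$. Since $\mu$ is a Radon measure, such points form an $\HH^{d-1}$-null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}\,(v)]
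By Corollary \ref{c:hopf}\,(b) and (c), every $x_0\in\Deg$ belongs to $\Om_+$ and satisfies $u_+(x_0)v_+(x_0)=0$. By Corollary \ref{c:product}, $x_0\notin\overline{\Om}_-$. The argument below is symmetric in $(u,f)$ and $(v,g)$, so we only consider the points where $v_+$ vanishes. Let $x_0=0$ be such a point. We write $u,v,\tau$ for $u_+,v_+,\tau_+$.\smallskip

\noindent{\bf Step 1. Quadratic growth.} Let $V(r):=\sup_{B_r}v$ and $\lambda:=2V(r)/\tau(0)$. In $B_r$ we have
$$(\lambda\tau-v)^+\le\lambda\tau-v+V(r)\ind_{\{\tau<\tau(0)/2\}}.$$
We apply (F3) and (F4) to $(\lambda\tau-v)^+$, whose value at the origin is $\lambda\tau(0)$. This gives
$$\fint_{B_r}v\le\lambda\Big(\fint_{B_r}\tau-\tau(0)\Big)+V(r)\frac{|\{\tau<\tau(0)/2\}\cap B_r|}{|B_r|}+Cr^2=o(1)V(r)+Cr^2.$$
By (F4) and \eqref{e:iteration}, $v\le M|x|^2$ in $\R^d$ for some $M$.\smallskip

\noindent{\bf Step 2. Blow-ups.} Let $\eta\in C_c^\infty(\R^d)$. As $r\to0$, $\tau(r\,\cdot)\to\tau(0)$ in $L^2_{\rm loc}$, and \eqref{e:cacc} gives $\|\eta\,\tau(r\,\cdot)\|\to\tau(0)\|\eta\|$. So the convergence is strong in $H^1_{\rm loc}$. In the same way, $u(r\,\cdot)\to u(0)$ in $H^1_{\rm loc}$.

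By Step 1 and \eqref{e:cacc}, the functions $v_r:=r^{-2}v(r\,\cdot)$ are bounded in $H^1_{\rm loc}$. Let $p$ be a weak limit along a sequence $r_n\to0$. Testing the equation of $v_r$ with $\eta\,\tau(r\,\cdot)$, we get $-\Delta p=g(0)$ in $\R^d$. Since $0\le p\le M|x|^2$, $p$ is a non-negative quadratic form. Moreover, $\|\eta v_{r_n}\|\to\|\eta p\|$ by \eqref{e:cacc}.\smallskip

\noindent{\bf Step 3. The subspace $\{p=0\}$ has dimension at most $d-3$.} Let $K$ be compact and let $\zeta,\eta\in C_c^\infty(\R^d)$ be equal to $1$ on $K$. We use \eqref{e:inward} with $A=\Om\setminus r_nK$ and $s\to0$, together with (F1). Since $\Om_+$ has density one at the origin, in the limit we find
$$|K|\le L\,u(0)\,\|\zeta\|\,\|\eta p\|.$$
In particular, $u(0)>0$. Suppose that $p$ vanishes on $\{x'=0\}$, where $x=(x',x'')\in\R^2\times\R^{d-2}$. Take $K=\{|x'|\le t,\ |x''|\le1\}$, so that $|K|=ct^2$. A standard cut-off function $\eta$ supported in $2K$ gives $\|\eta p\|\le Ct^2$. Sets of codimension two have zero capacity, so we can choose $\zeta$ with $\|\zeta\|\to0$ as $t\to0$. This is a contradiction. In particular, $\Deg=\emptyset$ if $d=2$.\smallskip

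\noindent{\bf Step 4. Dimension.} Let $d\ge3$. By Step 1, the points under consideration are covered by the sets
$$K_M:=\{x\in\Deg:v\le M|\cdot-x|^2\text{ in }\R^d\},\qquad M\in\mathbb N.$$
If $0\in K_M$ and $y$ is a limit of points of $r_n^{-1}K_M$, then $p\le M|\cdot-y|^2$, so $p(y)=0$. By Step 3 and the density argument used in the proof of (ii), $\HH^t(K_M)=0$ for all $t>d-3$.\smallskip

\noindent{\bf Step 5. The case $d=3$.} Since $0\in\partial\Om_+\cap\Om_+$, there are points $y_n\to0$, $y_n\ne0$, with $\tau(y_n)=0$. Let $r_n:=|y_n|$ and pass to a subsequence such that $v_{r_n}\to p$. By Step 3, $p$ is positive definite. Choose $\gamma\in(0,1)$ such that $3\gamma^2\tau(0)<p$ in $B_2\setminus B_{1/2}$, and put $s_n:=\gamma r_n$.

The functions $r_n^{-2}(3s_n^2\tau-v)^+(r_n\,\cdot)$ tend to zero in $L^1(B_2\setminus\overline B_{1/2})$. By (F3) and (F4), they do so locally uniformly. Therefore \eqref{e:hopf} applies at $y_n$, with $s=s_n$ and $r=\kappa s_n/(4L)$. Together with Corollary \ref{c:hopf}\,(c) for $u$, this gives
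$$v\ge cr_n^2\tau\quad\text{and}\quad u\ge c\tau\qquad\text{in }B_{cr_n}(y_n),$$
with $c>0$ independent of $n$. By \eqref{e:mu}, $\mu(B_t(y_n))\le Ct^{d-1}/r_n$ for $t\le cr_n/4$. By \eqref{e:mean}, the mean of $\tau$ in $B_{\theta r_n}(y_n)$ is at most $C\theta$, for every small $\theta$. This mean tends to $\tau(0)>0$ as $n\to\infty$, a contradiction.
\end{proof}

\section{Application to the shape optimization problems}\label{s:end}

\subsection{The measure constraint}
We restore the volume by a flow, a classical device in problems with a volume constraint; see \cite{aac,book,maztv}. The main point is the positivity of the multiplier, which has to be proved before $u$ and $v$ are known to be comparable.

\begin{lemma}\label{l:constraint}
Let $f\ge0$ and $\partial_sj\le0$. Let $\Om_0$ be a solution of \eqref{e:Pm} with state function $u$, and suppose that $gu\not\equiv0$. Then $\Om:=\{u>0\}$ has measure $m$ and is almost-optimal for $(f,g,\Lambda)$, for some constant $\Lambda>0$.
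\end{lemma}
\begin{proof}
Since $J$ is non-increasing under inclusion and $J(\Om)=J(\Om_0)$, the set $\Om$ minimizes $J$ among the sets of measure at most $m$.\smallskip

\noindent{\bf Step 1. The multiplier.} As $D$ is connected and $0<|\Om|<|D|$, there is $\xi\in C_c^\infty(D;\R^d)$ with $\int_\Om\dive\xi=1$. Let $\Phi_t$ be its flow. For a quasi-open set $A\subset D$, the function $u_{\Phi_t(A)}\circ\Phi_t$ solves an elliptic equation in $A$. Its coefficients are differentiable in $t$ with values in $L^\infty$, and its right-hand side $\varphi\mapsto\int f\,\varphi\circ\Phi_t^{-1}$ is differentiable with values in $H^{-1}$. So $t\mapsto u_{\Phi_t(A)}$ is differentiable in $L^2$. Put $g_A:=-\partial_sj(u_A,\cdot)$ and $v_A:=R_Ag_A$. Testing the differentiated equation with $v_A$ gives
$$J'(A):=\frac d{dt}\Big|_{t=0}J(\Phi_t(A))=\int\Big(\nabla u_A\cdot\big(\dive\xi\,\mathrm{Id}-D\xi-D\xi^T\big)\nabla v_A+f\,\xi\cdot\nabla v_A+g_A\,\xi\cdot\nabla u_A\Big).$$
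Let $\Lambda:=-J'(\Om)$. If $\delta(A)\to0$, then $R_Ah\to R_\Om h$ in $H^1$ for every bounded $h$, by (F1). If also $t\to0$, a change of variables gives $R_{\Phi_t(A)}h\to R_\Om h$ in $H^1$. Hence $J'(\Phi_t(A))\to-\Lambda$. By the group property of the flow,
$$J(\Phi_t(A))=J(A)-(\Lambda+o(1))t,\qquad|\Phi_t(A)|=|A|+(1+o(1))t.$$
Choosing $t$ such that $|\Phi_t(A)|=|\Om|$, we obtain
\begin{equation}\label{e:multiplier}
J(\Om)+\Lambda|\Om|\le J(A)+\Lambda|A|+o(|A\triangle\Om|)\qquad\text{as }\delta(A)\to0.
\end{equation}
Suppose that $\Lambda>0$. Then $|\Om|=m$, since otherwise $\Phi_t(\Om)$ would be a better competitor for small $t>0$. Moreover, $\Om$ is almost-optimal by \eqref{e:multiplier} and Lemma \ref{l:linearization}.\smallskip

\noindent{\bf Step 2. Positivity of the multiplier.} Suppose that $\Lambda\le0$. Choose $\gamma>0$ such that $G:=\Om\cap\{g>\gamma\}$ has positive measure, and let $w:=R_\Om\ind_G$. By (F3),
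$$\nu_u:=\Delta u+f\qquad\text{and}\qquad\nu_w:=\Delta w+\ind_G$$
are non-negative measures in $D$. Let $B_{2r}(x)\subset D$ and $A:=\Om\cup B_{2r}(x)$. The function $u_A-u$ is non-negative, and $-\Delta(u_A-u)=\nu_u$ in $B_{2r}(x)$. Thus $u_A-u\ge cr^{2-d}\nu_u(B_r(x))$ in $B_r(x)$. By \eqref{e:multiplier}, the monotonicity of $j$ and the uniform continuity of $\partial_sj$,
$$o(r^d)\ge J(\Om)-J(A)\ge c\int_G(u_A-u)=c\int(u_A-u)\,d\nu_w\ge cr^{2-d}\nu_u(B_r(x))\,\nu_w(B_r(x)).$$
In the equality we used that $\ip w{u_A-u}=0$.

Let $y:=u\wedge w\not\equiv0$. Since $y=u-(u-w)^+=w-(w-u)^+$, (F3) gives $\Delta y\le\nu_u$ and $\Delta y\le\nu_w$. Hence
\begin{equation}\label{e:small}
(\Delta y)^+(B_r(x))=o(r^{d-1})\qquad\text{locally uniformly in }x\in D.
\end{equation}
In particular, the local potentials of $(\Delta y)^+$ are continuous, so $y$ is lower semicontinuous in $D$. The set $D\cap\{y>0\}\subset\Om$ is therefore open, non-empty and different from $D$, and $y$ is superharmonic in it. Since $D$ is connected, this set contains a ball whose boundary has a point $x\in D$ with $y(x)=0$. By the Hopf lemma, $\fint_{B_r(x)}y\ge cr$ for small $r$. By \eqref{e:small}, this mean is $o(r)$, a contradiction.
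\end{proof}

\subsection{Existence for concave costs}
The following lemma is a variant of the existence theorem of \cite{buve}. We include the short proof, which uses the relaxation to capacitary measures \cite{bubu}.

\begin{lemma}\label{l:existence}
If $j$ is concave in $s$, then \eqref{e:P} has a solution.
\end{lemma}
\begin{proof}
We first show that $\FF$ has a minimizer for every $g\in L^\infty(D)$. For a capacitary measure $\nu$, let $u_\nu,v_\nu,\tau_\nu\in H^1_0(D)\cap L^2(\nu)$ solve $-\Delta w+\nu w=h$ with $h=f,g,1$, respectively. The functional
$$\nu\mapsto\int_{\{\tau_\nu>0\}}Q-\int gu_\nu$$
extends $\FF$ and is lower semicontinuous for the $\gamma$-convergence, which is compact. Let $\nu$ be a minimizer. Adding to $\nu$ the Dirichlet condition on $\{u_\nu=0\}$ does not change $u_\nu$ and does not increase the functional. So we may assume that $v_\nu=0$ quasi-everywhere on $\{u_\nu=0\}$.

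The variations $(1+t\phi)\nu$, with $\phi$ bounded and Borel, preserve $\{\tau_\nu>0\}$ and give $\int\phi\,u_\nu v_\nu\,d\nu=0$. Hence $\nu(A)=0$ for $A:=\{v_\nu\ne0\}$, and so $v_\nu=R_Ag$. Then $\int gR_Af=\int fv_\nu=\int gu_\nu$ and $A\subset\{\tau_\nu>0\}$. Thus $A$ minimizes $\FF$.

Now let $\Om_n$ be a minimizing sequence for $J$ such that $u_{\Om_n}\to\bar u$ in $L^2$. Take $g:=-\partial_sj(\bar u,\cdot)$ and $c_0:=\int_D\big(j(\bar u,x)-Q+g\bar u\big)$. By concavity, $J\le c_0+\FF$, while $J(\Om_n)=c_0+\FF(\Om_n)+o(1)$. So every minimizer of $\FF$ minimizes $J$.
\end{proof}

\subsection{Conclusion}
If $\Om$ solves \eqref{e:P}, then $J(\{u\ne0\})=J(\Om)-\int_{\Om\cap\{u=0\}}Q$. Hence $\{u\ne0\}$ is a solution too, and it coincides with $\Om$ almost everywhere. By Lemma \ref{l:linearization}, it is almost-optimal for $(f,g,Q)$.

\begin{proof}[Proof of Theorem \ref{t:monotone}]
By the preceding observation or by Lemma \ref{l:constraint}, the set $\{u>0\}$ is almost-optimal and coincides with $\Om$ almost everywhere. We have $f,g\ge0$ and $\Gamma=\emptyset$. The claims follow from Theorem \ref{t:main}\,(i) and (ii), the bound $u,v\le L\tau_+$, and interior elliptic regularity.
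\end{proof}

\begin{proof}[Proof of Theorem \ref{t:signs}]
Near a point of $\Gamma$ the function $u$ is Lipschitz, so $g$ is continuous there. Thus (i) follows from Theorem \ref{t:main}\,(ii), (iii) and (iv).

If $j$ is concave, a solution exists by Lemma \ref{l:existence}. For any solution $\Om=\{u\ne0\}$ and any quasi-open $A\subset D$, concavity gives
$$0\le J(A)-J(\Om)\le\FF(A)-\FF(\Om),$$
so $\Om$ minimizes $\FF$. Every point of $D$ is a Lebesgue point of $u$, and hence of $g$. Since $d^*\ge5$, (ii) follows from Theorem \ref{t:main}\,(ii), (iii) and (v).
\end{proof}

\end{document}
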